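\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wb}{\bar w}
\newcommand{\wH}{w_{\rm H}}
\newcommand{\av}{\mathsf A}
\newcommand{\size}[1]{\lvert #1\rvert}

\begin{document}

\title[Extension Theorem for Arbitrary Weights]{The Extension Theorem\\
for Arbitrary Weights over\\ Finite Rings and Modules}
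\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weight $w$ on a finite module $A$ has the \emph{Extension Property} if all linear $w$-isometries between codes in $A^n$ are induced by monomial transformations preserving $w$. It has the \emph{Isometry Extension Property} if they are induced by linear $w$-isometries of $A^n$. MacWilliams' theorem gives the first property for the Hamming weight on a finite field, and Witt's theorem gives the second for nondegenerate quadratic forms.

We determine all weights that have either property. The ring and the module are only assumed to be finite, no symmetry is required of the weight, and its values may lie in any abelian group. The Extension Property is equivalent to the linear independence of certain M\"obius transforms of $w$. The Isometry Extension Property holds exactly when the alphabet is an orthogonal sum of three parts, subject to explicit compatibility conditions. The first part satisfies the independence condition, the second carries a classical quadratic form, and the third is an injective module on which $w$ is additive. In this sense every extension theorem for weights that add over the coordinates is assembled from theorems of the types found by MacWilliams, Witt and Baer.

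\bigskip

\noindent {\sc Key Words:} linear code, extension theorem, module alphabet, M\"obius function, quadratic form, Witt's theorem.

\medskip

\noindent $2020$ Mathematics Subject Classification: Primary 94B05; Secondary 11E39, 16D50, 16P10.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite left module $A$ over a finite ring $R$, together with a weight $w$ on $A$ that is extended to $A^n$ by adding over the coordinates. An \emph{isometry} of a linear code $C\le A^n$ is an injective linear map $\varphi\colon C\to A^n$ with $w(\varphi(x))=w(x)$ for all $x\in C$. The extension problem asks whether every such map comes from a symmetry of $A^n$.

Two classical theorems give a positive answer. MacWilliams \cite{macw} showed that a Hamming isometry over a finite field extends to a monomial transformation. Witt \cite{witt} showed that an isometry between subspaces of a nondegenerate quadratic space extends to the whole space. His theorem applies, for instance, to the weight $w(x)=x^2$ on a finite field of odd order, where the values lie in a finite group and most symmetries are not monomial. Connections between the two subjects appear in \cite{goldberg,wood93}. We speak of the \emph{Extension Property} when all isometries of codes extend to weight-preserving monomial transformations, and of the \emph{Isometry Extension Property} when they extend to isometries of $A^n$. The latter is the usual form of the problem for metrics whose isometry group need not be monomial; see \cite{barra}.

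For the Hamming weight the answer depends on the alphabet in a way that is well understood. Wood \cite{wood99,wood08} proved that a ring has the Extension Property if and only if it is Frobenius. For a module the condition is to be pseudo-injective with cyclic socle \cite{gnw,dinh,wood09}. The homogeneous weight on a Frobenius ring was treated by Greferath and Schmidt \cite{gs}, and Dyshko \cite{dyshko17} showed that no weight has the Extension Property if the socle is not cyclic.

The dependence on the weight has been harder to describe. When the socle is cyclic, the Extension Property reduces to a rank condition on the matrix $(w(ra))_{r\in R,\,a\in A}$; see \cite{wood99a,emw}. Greferath, Honold, Mc~Fadden, Wood, and Zumbr\"agel \cite{ghmwz} set out to characterize the weights that admit an extension theorem. For bi-invariant weights on principal ideal rings they showed that the condition is the nonvanishing of certain M\"obius sums, and they conjectured the same for all Frobenius rings. The sufficiency of their condition in that generality was proved in \cite{gghwz}. Among weights with little symmetry, the Lee and Euclidean weights on $\Z_m$ were settled in \cite{dlw,lw,dyshko19}. Dyshko and Wood \cite{dw} then developed the method of \cite{dyshko19} into a criterion, in terms of Fourier coefficients, for weights on pseudo-injective modules with cyclic socle. \medskip

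In this paper we solve both forms of the extension problem for all weights on all finite modules. The values of the weight may lie in any abelian group, so that real and complex weights, weight compositions, weights taken modulo an integer, and quadratic forms are treated together.

Our main result says that isometries of codes can extend for only three reasons. The first is that the weight determines the coordinate functionals of a code, as in MacWilliams' theorem; we characterize this situation by a M\"obius condition that generalizes the one in \cite{ghmwz}. The second is Witt's theorem for a classical form. The third is the injectivity of a module, in the sense of Baer, on which the weight is additive. An alphabet has the Isometry Extension Property if and only if it is an orthogonal sum of parts of these three types that fit together in a prescribed way. The conditions refer only to the alphabet, and not to codes or lengths. One consequence is that a weight with values in a finite group admits an extension theorem only if it is quadratic. Another is that, for a positive real weight on an orthogonally indecomposable alphabet, the two extension properties coincide.

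The closest earlier work is \cite{dw}. The triangularity argument in Proposition~\ref{prop:suff} follows the idea of \cite{dyshko19,dw}, and for the alphabets considered there that proposition should be regarded as a form of their result. The passage from a linear relation to a pair of codes in Proposition~\ref{prop:nec} is that of \cite{wood08,ghmwz}, and coordinate functionals that agree on a fixed submodule were used in \cite{dyshko17}. Witt's theorem is quoted in the form given by First \cite{first}. What is new here is the M\"obius characterization for every finite module and, above all, the classification of the weights with the Isometry Extension Property. \medskip

The paper is arranged as follows. Section~\ref{sec:prelims} collects the background and introduces the primitive part of a function. In Section~\ref{sec:primitive} we characterize the Extension Property (Theorem~\ref{thm:EP}). The Main Result (Theorem~\ref{thm:main}) is stated in Section~\ref{sec:main}, along with consequences and examples, and it is proved in Section~\ref{sec:proof}.

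\section{Background and Notation}\label{sec:prelims}

Rings are finite and have an identity. Modules are finite and unital, and they are left $R$-modules unless we say otherwise. Linear maps are written on the left. A linear map $g\colon A^n\to A^n$ is a matrix with entries $g_{ij}\in\End(A)$. We write $x^{(m)}$ for the $m$-fold repetition $(x,\dots,x)$ of an element or a vector $x$.

\subsection*{Characters}

The character group $\widehat M=\Hom_\Z(M,\C^\times)$ of a module $M$ is a right module under $\pi^r(x)=\pi(rx)$. Taking annihilators gives an order-reversing bijection between the submodules of $M$ and those of $\widehat M$. Hence a set of characters generates $\widehat M$ if and only if no nonzero submodule of $M$ lies in all their kernels. A character that generates $\widehat M$ by itself is called \emph{generating}. Such a character exists if and only if the socle $\soc M$ is cyclic \cite[Proposition~5.3]{wood09}. Any two generators of a cyclic module differ by a unit of $R$ \cite[Proposition~5.1]{wood99}.

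A function $F$ from $M$ to a rational vector space $Y$ has a unique Fourier expansion $F=\sum_{\pi\in\widehat M}\widehat F(\pi)\,\pi$ with coefficients in $Y\otimes_\Q\C$.

\subsection*{Injective Modules}

We use three standard facts.
\begin{itemize}\itemsep=1mm
\item[(I1)] Let $A$ be faithful. If every linear map from a submodule of $A$ to $N$ extends to $A$, then $N$ is injective.
\item[(I2)] If $N$ is injective, then every injective linear map from a submodule of $N$ to $N$ extends to an automorphism of $N$.
\item[(I3)] If $N$ is injective, then restriction maps $\End(N)$ onto the semisimple ring $\End(\soc N)$, and its kernel is the Jacobson radical of $\End(N)$.
\end{itemize}
For (I1), the hypothesis passes from $A$ to the submodules of $A^k$ \cite[Proposition~16.13]{af}, and $R$ embeds in some $A^k$, so Baer's criterion applies. For (I2) see \cite[Proposition~3.2]{dinh}, and for (I3) see \cite[\S18]{af}.

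\subsection*{Weights and Isometries}

Fix an abelian group $\Gamma$. A \emph{weight} on a module $A$ is any function $w\colon A\to\Gamma$ with $w(0)=0$. On $A^n$ we put $w(x)=\sum_i w(x_i)$. The composite of $w$ with the natural map $\Gamma\to\Gamma\otimes\Q$ is denoted by $\wb$. If $\Gamma$ is $\Q$, $\mathbb R$ or $\C$, then $\wb=w$.

An \emph{isometry} is an injective linear map that preserves the weight. The isometries of $A$ onto itself form the \emph{symmetry group} $G$ of $w$. A \emph{monomial transformation} of $A^n$ is a map
\[ (x_1,\dots,x_n)\mapsto(g_1x_{\sigma(1)},\dots,g_nx_{\sigma(n)}),\qquad \sigma\in S_n,\quad g_i\in G. \]
The weight has the \emph{Extension Property} if, for every $n$ and every submodule $C\le A^n$, each isometry $C\to A^n$ extends to a monomial transformation. It has the \emph{Isometry Extension Property} if each of these isometries extends to an isometry of $A^n$. Replacing $R$ by its quotient by the annihilator of $A$ affects neither property, so $A$ may always be assumed faithful.

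\subsection*{Orthogonal Sums}

The \emph{polarization} of $w$ is the symmetric function
\[ b(x,y)=w(x+y)-w(x)-w(y). \]
It need not be bi-additive, but it satisfies
\begin{equation}\label{eq:cocycle}
b(x+y,z)+b(x,y)=b(x,y+z)+b(y,z).
\end{equation}
Submodules $X$ and $Y$ are \emph{orthogonal} if $b(X,Y)=0$. The \emph{radical} of $w$ is
\[ \Rad(w)=\{a\in A: b(Ra,A)=0\}, \]
which is a submodule by \eqref{eq:cocycle}. The radical of $w$ on $A^n$ is $\Rad(w)^n$. A weight is additive on its radical. In particular $\wb$ vanishes on $\Rad(\wb)$, and it induces a weight with zero radical on $A/\Rad(\wb)$.

A direct sum $V=V_1\oplus\dots\oplus V_k$ is \emph{orthogonal}, written $V_1\perp\dots\perp V_k$, if $w(\sum x_i)=\sum w(x_i)$ whenever $x_i\in V_i$. Extending the terminology above, we call an isometry of $V$ \emph{monomial} if it permutes the summands. A nonzero module is \emph{orthogonally indecomposable} if it is not an orthogonal sum of two nonzero submodules. The next lemma is an analogue of the Eichler--Kneser theorem on positive definite lattices.

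\begin{lemma}\label{lem:unique}
Suppose that $\wb$ has zero radical on $V$. Then $V$ has, with respect to $\wb$, only one decomposition as an orthogonal sum of orthogonally indecomposable submodules. Every $\wb$-isometry of $V$ is monomial for this decomposition.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of nontrivial characters that occur in the Fourier expansion of $\wb$. A submodule lying in all their kernels is contained in the radical, so $\Sigma$ generates $\widehat V$. Direct decompositions $V=\bigoplus V_i$ correspond bijectively to direct decompositions $\widehat V=\bigoplus X_i$, where $X_i$ consists of the characters that are trivial on all $V_j$ with $j\ne i$. The decomposition is orthogonal precisely when $\Sigma\subseteq\bigcup X_i$.

Let $(X_i)$ and $(Y_j)$ belong to two orthogonal decompositions. The sum of the submodules $X_i\cap Y_j$ is direct, and their union contains $\Sigma$. Their sum is therefore $\widehat V$, and they define an orthogonal decomposition that refines both of the given ones. This proves uniqueness, and the last assertion follows from it.
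\end{proof}

\subsection*{M\"obius Function and Primitive Parts}

Let $F$ be a function from a module $B$ to a rational vector space. We call $F$ \emph{periodic} if it is constant on the cosets of some nonzero submodule. For $K\le B$ put $(\av_KF)(x)=\size K^{-1}\sum_{y\in K}F(x+y)$. The \emph{primitive part} of $F$ is
\[ F^\sharp=\sum_{K\le B}\mu(0,K)\,\av_KF, \]
where $\mu$ is the M\"obius function of the lattice of submodules of $B$.

\begin{lemma}\label{lem:sharp}
The function $F^\sharp$ is the sum of the terms $\widehat F(\pi)\pi$ over the generating characters $\pi$ of $B$. It vanishes if and only if $F$ is a sum of periodic functions.
\end{lemma}

\begin{proof}
Let $K_\pi$ be the largest submodule in the kernel of $\pi$. Then $\av_K\pi=\pi$ if $K\le K_\pi$, and $\av_K\pi=0$ otherwise. The sum of $\mu(0,K)$ over $K\le K_\pi$ is $1$ if $K_\pi=0$ and is $0$ otherwise, which gives the first assertion. No generating character occurs in a periodic function, so its primitive part is zero. Conversely, if $F^\sharp=0$, then $F=-\sum_{K\ne0}\mu(0,K)\av_KF$.
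\end{proof}

\subsection*{Witt's Theorem}

Let $E$ be a ring with an involution $*$. A \emph{form parameter} is an additive subgroup $\Lambda$ of $E$ such that
\[ \{f-f^*:f\in E\}\subseteq\Lambda\subseteq\{f\in E:f^*=-f\}\quad\text{and}\quad e^*\Lambda e\subseteq\Lambda\ \text{ for all }e\in E. \]
A \emph{sesquilinear form} on the right module $E^n$ is a bi-additive map $s$ into $E$ with $s(\xi e,\zeta f)=e^*s(\xi,\zeta)f$. Over a semisimple ring every submodule is a direct summand, so the main theorem of \cite{first} contains the following statement.

\begin{theorem}[Witt's theorem]\label{thm:witt}
Let $E$ be a semisimple ring with an involution and a form parameter $\Lambda$. Let $s$ be a sesquilinear form on $E^n$ such that the hermitian form $\langle\xi,\zeta\rangle=s(\xi,\zeta)+s(\zeta,\xi)^*$ is unimodular. Then every injective $E$-linear map from a submodule of $E^n$ into $E^n$ that preserves both $\langle\xi,\zeta\rangle$ and $s(\xi,\xi)+\Lambda$ extends to an automorphism of $E^n$ that preserves both.
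\end{theorem}

\section{Primitive Parts and the Extension Theorem}\label{sec:primitive}

We first decide when isometries extend to monomial transformations. For later use we allow different alphabets in different coordinates.

Let $Q_1,\dots,Q_t$ be nonzero modules, each carrying a $\Gamma$-valued weight denoted by $w$. A \emph{functional} on a module $M$ is a linear map from $M$ to one of the $Q_i$. Nonzero functionals $\lambda\colon M\to Q_i$ and $\lambda'\colon M\to Q_j$ are \emph{equivalent} if $\lambda'=u\lambda$ for a bijective isometry $u\colon Q_i\to Q_j$. We say that the family $Q_1,\dots,Q_t$ is of \emph{MacWilliams type} if it satisfies the following condition.
\begin{itemize}
\item[(M)] For every nonzero module $B$, the functions $(\wb\circ\iota)^\sharp$ are linearly independent over $\Q$, where $\iota$ runs through representatives of the equivalence classes of injective functionals on $B$.
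\end{itemize}
The condition is empty unless $B$ is isomorphic to a submodule of some $Q_i$. Its sufficiency and its necessity are treated separately.

\begin{prop}\label{prop:suff}
Let $Q_1,\dots,Q_t$ be of MacWilliams type, and let $V$ be an orthogonal sum of copies of the $Q_i$. If $\alpha,\beta\colon M\to V$ are linear maps with $\wb\circ\alpha=\wb\circ\beta$, then $\beta=g\alpha$ for a monomial isometry $g$ of $V$.
\end{prop}

\begin{proof}
We claim that the functions $\wb\circ\lambda$, for inequivalent nonzero functionals $\lambda$ on $M$, are linearly independent. Suppose that $\sum c_\lambda\,\wb\circ\lambda=0$ with all $c_\lambda\ne0$, and let $K$ be minimal among the kernels of the functionals that occur. Apply $\av_K$ and read the result as a relation on $B=M/K$. If $\ker\lambda\ne K$, then $\ker\lambda\not\le K$, and $\av_K(\wb\circ\lambda)$ is constant on the cosets of $K+\ker\lambda$. This term is therefore periodic on $B$. The functionals with kernel $K$ induce inequivalent injective functionals on $B$, and their terms are unchanged by $\av_K$. Taking primitive parts on $B$, we contradict (M).

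By the claim, each class of nonzero functionals occurs equally often among the components of $\alpha$ and of $\beta$. It follows that, among the summands of $V$ of a given isometry type, $\alpha$ and $\beta$ also have equally many zero components. Matching the summands accordingly defines $g$.
\end{proof}

\begin{prop}\label{prop:nec}
Suppose that $Q_1,\dots,Q_t$ is not of MacWilliams type, and put $Q=Q_1\perp\dots\perp Q_t$. Then there are a code $C\le Q^n$ and an isometry $\varphi\colon C\to Q^n$ such that, for every $m\ge1$, the map $x^{(m)}\mapsto(\varphi x)^{(m)}$ does not extend to an isometry of $Q^{mn}$ that permutes the copies of the $Q_i$.
\end{prop}

\begin{proof}
There are a nonzero module $B$, inequivalent injective functionals $\iota$ on $B$, and nonzero integers $c_\iota$ such that $F=\sum c_\iota\,\wb\circ\iota$ has primitive part zero. Let $S_1,\dots,S_k$ be all the simple submodules of $B$, and form the external direct sum $M=B\oplus S_1\oplus\dots\oplus S_k$. For $I\subseteq\{1,\dots,k\}$ define
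\[ \sigma_I\colon M\to B,\qquad (x,y_1,\dots,y_k)\mapsto x+\sum_{i\in I}y_i. \]
If a function $P$ on $B$ is constant on the cosets of $S_j$, then $\sum_I(-1)^{\size I}P\circ\sigma_I=0$, because the terms for $I$ and $I\cup\{j\}$ cancel when $j\notin I$. By Lemma~\ref{lem:sharp}, $F$ is a sum of such functions. Hence
\begin{equation}\label{eq:relation}
\sum_{\iota}\sum_I(-1)^{\size I}c_\iota\;\wb\circ\iota\sigma_I=0.
\end{equation}
After multiplying the $c_\iota$ by a positive integer, we may replace $\wb$ by $w$ in this relation. The functionals $\iota\sigma_I$ are nonzero and pairwise inequivalent: the restriction to $B$ determines $\iota$, and $I$ is the set of indices $i$ for which the restriction to the summand $S_i$ is nonzero.

Make one list of the functionals with positive coefficient in \eqref{eq:relation} and another of those with negative coefficient, using the absolute values of the coefficients as multiplicities. Append to each list every functional on $M$, once. Then add zero functionals until the lists are the components of two maps $\alpha,\beta\colon M\to Q^n$ with the same $n$. Both maps are injective, since each summand of $M$ embeds in some $Q_i$, and $w\circ\alpha=w\circ\beta$. Thus $\varphi=\beta\alpha^{-1}$ is an isometry of $C=\alpha M$. Some class of nonzero functionals has different multiplicities in $\alpha$ and $\beta$, and this remains true after repetition. An isometry that permutes the summands cannot change these multiplicities.
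\end{proof}

Taking a single alphabet in the two propositions gives the first of our characterizations.

\begin{theorem}\label{thm:EP}
Let $w$ be a weight with symmetry group $G$ on a finite module $A$. Then $w$ has the Extension Property if and only if, for every nonzero submodule $B\le A$, the functions
\[ x\mapsto\sum_{K\le B}\frac{\mu(0,K)}{\size K}\sum_{y\in K}\wb\big(\iota(x+y)\big) \]
on $B$ are linearly independent over $\Q$, where $\iota$ runs through representatives of the $G$-orbits of embeddings $B\to A$.
\end{theorem}

The case $B=A$ shows that $A$ must have a generating character, which is the theorem of \cite{dyshko17}. If $A$ has a generating character $\chi$, then only cyclic submodules $B$ need to be tested. This follows by the character argument of \cite{wood99a,emw}. Indeed, suppose that the condition holds for cyclic $B$. Then the claim in the proof of Proposition~\ref{prop:suff} holds for $M=R$. Write a relation on an arbitrary $M$ as $\sum\eta(\lambda)\,\wb\circ\lambda=0$, with $\eta$ a $G$-invariant function on $\Hom(M,A)$, and choose $\eta(0)$ so that $\sum\eta(\lambda)=0$. Pulling the relation back along $r\mapsto rx$ shows that $\sum_{\lambda x=a}\eta(\lambda)=0$ for every $x\in M$ and $a\ne0$, and hence also for $a=0$. Therefore $\sum\eta(\lambda)\,\chi\circ\lambda=0$. The characters $\chi\circ\lambda$ are distinct, so $\eta=0$ and the claim holds for $M$.

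Recall that $A$ is \emph{pseudo-injective} if every embedding of a submodule of $A$ into $A$ extends to an automorphism.

\begin{example}
For the Hamming weight $\wH$ we have $G=\Aut(A)$, and the function $\wH\circ\iota$ does not depend on $\iota$. All its Fourier coefficients are nonzero. Theorem~\ref{thm:EP} thus asks for a generating character and a single orbit of embeddings. In other words, $A$ must be pseudo-injective with cyclic socle, as in \cite{wood09}.

For other weights pseudo-injectivity is not necessary. If $\chi$ is a generating character of $A$ and $w=1-\chi$, then the primitive parts $-\chi\circ\iota$ are always independent.
\end{example}

\begin{example}
Let $A$ be pseudo-injective with cyclic socle, and let $G=\Aut(A)$. The condition is then $(\wb|_B)^\sharp\ne0$ for all $B\ne0$. A periodic function on $B$ restricts to a periodic function on $\soc B$, so it suffices to test semisimple $B$.

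Suppose in addition that $w(ux)=w(x)$ for all units $u$ of $R$. Then all generating characters $\pi$ of such a $B$ have the same coefficient in $\wb|_B$. Since $\pi$ sums to zero over each nonzero submodule, M\"obius inversion shows that it sums to $\mu(0,Rx)$ over the generators of $Rx$. The condition becomes
\[ \sum_{Rx\le B}\mu(0,Rx)\,\wb(x)\ne0\qquad\text{for all }0\ne B\le\soc A. \]
For a bi-invariant rational weight on a Frobenius ring this is the condition of \cite{ghmwz,gghwz}, written with left ideals. The side does not matter, by \cite[Theorem~3.3]{ghmwz} applied to $R$ and to its opposite ring.
\end{example}

\begin{example}\label{ex:comm}
Let $R$ be commutative, and let $A$ be faithful with a generating character $\chi$. Then $A\cong\widehat R$ is injective, $\Aut(A)=R^\times$, and we may write $\wb=\sum_{r\in R}c(r)\chi^r$. A nonzero submodule $B$ has character module $R/I$ for a proper ideal $I$. Both its embeddings into $A$ and its generating characters are indexed by the abelian group $(R/I)^\times$, and the primitive parts in Theorem~\ref{thm:EP} are translates of one another under this group. Diagonalizing the translations, we find that $w$ has the Extension Property if and only if
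\[ \sum_{r\in R}c(r)\,\psi(r)\ne0 \]
for every proper ideal $I$ and every character $\psi$ of $(R/I)^\times$ that is trivial on $G$. Here $\psi(r)=0$ when $r$ is not invertible modulo $I$. For $R=\Z_m$ the functions $\psi$ are Dirichlet characters; compare \cite{dyshko19}. For a field the sum is a nonzero multiple of $\sum_{x\ne0}\psi(x)^{-1}\wb(x)$.
\end{example}

\section{Weights with the Isometry Extension Property\\ on Finite Modules}\label{sec:main}

We now admit all isometries of the ambient space. Two further types of alphabet appear.

For an endomorphism $f$ of a weighted module put $b_f(x)=b(x,fx)$. A weighted module $W$ is of \emph{Witt type} if it satisfies the following conditions.
\begin{itemize}\itemsep=1mm
\item[(W1)] The module $W$ is injective, $b$ is bi-additive, and the restriction of $w$ to $\soc W$ has zero radical.
\item[(W2)] Every $f\in\End(W)$ has an \emph{adjoint} $f^*\in\End(W)$, meaning that $b(fx,y)=b(x,f^*y)$ for all $x,y\in W$.
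\item[(W3)] There is a $\theta\in\End(W)$ with $w=b_\theta$.
\end{itemize}
We will see in Section~\ref{sec:proof} that $\End(W)$ is then a semisimple ring with involution, and that $w$ defines a unimodular quadratic space over it.

A weighted module $L$ is of \emph{Baer type} if $L$ is injective, $w$ is additive on $L$, and the submodule $L_0=\{x\in L:w(Rx)=0\}$ is a direct summand of $L$.

When $w$ is additive on $L$, we say that a function $F\colon M\to\Gamma$ \emph{factors through $L$} if $F=w\circ h$ for a linear map $h\colon M\to L$. Such functions are additive, they form a group, and they remain of this kind when composed with linear maps.

The classification can now be stated. Its proof occupies Section~\ref{sec:proof}.

\begin{theorem}[Main Result]\label{thm:main}
Let $R$ be a finite ring, let $A$ be a finite faithful $R$-module, and let $w$ be a weight on $A$ with values in an abelian group. Then $w$ has the Isometry Extension Property if and only if there is an orthogonal decomposition
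\[ A=Q_1\perp\dots\perp Q_t\perp W\perp L, \]
where $t$, $W$ and $L$ may be zero, with the following properties.
\begin{itemize}\itemsep=1mm
\item[\rm(a)] The family $Q_1,\dots,Q_t$ is of MacWilliams type for the weight $\wb$, the module $W$ is of Witt type, and $L$ is of Baer type.
\item[\rm(b)] No simple submodule of $W$ is isomorphic to a composition factor of $L$ or of any $Q_i$.
\item[\rm(c)] If $u\colon Q_i\to Q_j$ is a bijective $\wb$-isometry, then $w\circ u-w$ factors through $L$. If $f\in\End(W)$ and $b_f$ vanishes on $\soc W$, then $b_f$ factors through $L$.
\end{itemize}
One may then take $L=\Rad(w)$ and $W\oplus L=\Rad(\wb)$, with the $Q_i$ orthogonally indecomposable for $\wb$.
\end{theorem}

The weight takes only torsion values on $W$ and on $L$, whereas (M) prevents this on each $Q_i$. The statement therefore simplifies at the two extremes.

\begin{cor}\label{cor:free}
Let $A$ be faithful and let $\Gamma$ be torsion-free. Then $w$ has the Isometry Extension Property if and only if $\Rad(w)$ is injective and the orthogonally indecomposable summands of $A/\Rad(w)$ satisfy {\rm(M)}.
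\end{cor}

A real weight that is positive on nonzero elements has zero radical. If $A$ is also orthogonally indecomposable, the condition in Corollary~\ref{cor:free} is that of Theorem~\ref{thm:EP}, and the two extension properties agree.

\begin{cor}\label{cor:torsion}
Let $A$ be faithful and let $\Gamma$ be finite. If $w$ has the Isometry Extension Property, then its polarization is bi-additive. A weight with zero radical on a semisimple module has the property if and only if it is of Witt type.
\end{cor}

\begin{example}
Each family of finite classical groups comes from a semisimple alphabet of Witt type. A quadratic form with nondegenerate polarization on a vector space over $R=\F_q$ gives orthogonal groups. With $A=R$, the weight $x^{q+1}$ on $\F_{q^2}$ gives the unitary groups, the weight $(x,y)\mapsto xy$ on $\F_q\times\F_q$ gives ${\rm GL}_n(\F_q)$, and the determinant on ${\rm Mat}_2(\F_q)$ gives ${\rm Sp}_{2n}(\F_q)$. In the last three cases $\theta$ is right multiplication by any element of trace $1$.
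\end{example}

\begin{example}
Let $A=R=\F_q$. Only one summand can occur in Theorem~\ref{thm:main}. If it is $Q_1$, then (c) says that $w$ and $\wb$ have the same symmetry group, and Example~\ref{ex:comm} applies. If it is $W$, then $*$ is a field automorphism of order at most two, $\theta+\theta^*=1$, and $w(x)=b(1,\theta x^*x)$. Hence the weights on $\F_q$ with the Isometry Extension Property are exactly the following, where $\tau$ denotes an additive map into $\Gamma$:
\begin{itemize}\itemsep=1mm
\item the weights with $\sum_{x\ne0}\psi(x)\wb(x)\ne0$ in $\Gamma\otimes\C$ for every character $\psi$ of $\F_q^\times/G$;
\item $w(x)=\tau(x^2)$ for odd $q$, and $w(x)=\tau(x^{1+\sqrt q})$ for square $q$;
\item $w(x)=\tau(x)$.
\end{itemize}

As an instance, take the Hamming weight modulo $k\ge2$. If $q\ge5$, there are $y,z$ with $y,z,y+z\notin\{0,-1\}$, and then $b(1,y)=b(1,z)=b(1,y+z)=-1$ violates bi-additivity. For $q=2,3,4$ the list forces $k$ to be the characteristic, and $w$ is $x$, $x^2$, $x^3$, respectively. So the property holds only for $(q,k)=(2,2)$, $(3,3)$, $(4,2)$. For $(q,k)=(2,4)$ the conditions (W1) and (W2) hold but (W3) fails; forms of this kind were studied in \cite{wood93}.
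\end{example}

\begin{example}
Let $R$ be quasi-Frobenius, and write $R=P_1\oplus\dots\oplus P_t$ with indecomposable left ideals $P_i$. Let $w(x)$ be the number of nonzero components of $x$. Each $P_i$ is the injective hull of a simple module. By (I2), all embeddings of a nonzero module $B$ into the $P_i$ are equivalent. If there is such an embedding, then $B$ has simple socle, so the Hamming weight on $B$ has nonzero primitive part. Thus (M) holds, and $w$ defines a metric with the Isometry Extension Property. If $R$ is not Frobenius, no weight on $R$ has the Extension Property.
\end{example}

\begin{example}
The functions in (c) cannot be required to vanish. Let $R=\Z_8$ and $A=\Z_8^2$. Define $v\colon\Z_8\to\Z_8$ by $v(\pm3)=4$ and $v(x)=0$ otherwise, and put
\[ w(x,z)=\big(\wH(x),\,v(x)+z\big)\in\Z\oplus\Z_8. \]
Take $Q_1$ and $L$ to be the two coordinate axes. For $u=\pm3$ we have $v(ux)-v(x)=4x$, so (c) holds and $w$ has the Isometry Extension Property. Choosing another complement of $L$ replaces $v(x)$ by $v(x)+ax$. This function is never invariant under all units, since $u=-1$ would require $2a=0$ and $u=5$ would require $4a=4$.
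\end{example}

\section{A Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin by transferring Witt's theorem to modules of Witt type, and we deduce that the conditions are sufficient. The remaining four subsections prove that they are necessary.

\subsection*{Witt's Theorem for Modules}

In this subsection $W$ satisfies (W1) and (W2), and we write $S=\soc W$ and $E=\End(W)$.

\begin{lemma}\label{lem:semisimple}
The map $f\mapsto f^*$ is an involution of $E$, and restriction identifies $E$ with the semisimple ring $\End(S)$. If $D\le W^n$, then a linear map $D\to W$ that vanishes on $\soc D$ is zero.
\end{lemma}

\begin{proof}
The radical of $w$ meets $S$ trivially and so is zero. Hence adjoints are unique, and $*$ is an involution because $b$ is symmetric. It preserves the Jacobson radical, which by (I3) consists of the maps vanishing on $S$. For $f$ in the Jacobson radical we get $b(fW,S)=b(W,f^*S)=0$. By (W1) this gives $fW\cap S=0$, so $f=0$.

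For the last assertion choose a complement $T$ of $\soc D$ in $S^n$. Extend the given map to $D\oplus T$ by zero on $T$, and then to $W^n$ by injectivity. The entries of the extension vanish on $S$, so they are zero.
\end{proof}

We identify the right $E$-module $E^n$ with $\Hom(W,W^n)$ and with $\Hom(S,S^n)$, and we put $\langle\xi,\zeta\rangle=\sum_i\xi_i^*\zeta_i$. Then
\begin{equation}\label{eq:herm}
b(\xi x,\zeta y)=b(x,\langle\xi,\zeta\rangle y),
\end{equation}
and the values of \eqref{eq:herm} for $x,y\in S$ determine $\langle\xi,\zeta\rangle$. For $e,f\in E$ we also have
\begin{equation}\label{eq:quad}
b_f\circ e=b_{e^*fe},\qquad w\circ(e+f)=w\circ e+w\circ f+b_{e^*f}.
\end{equation}

\begin{lemma}\label{lem:witt}
Let $W$ be of Witt type, let $D\le W^n$, and let $\psi\colon D\to W^n$ be an injective linear map that preserves $w$ on $\soc D$. Then $\psi$ extends to an automorphism $g$ of $W^n$ such that
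\[ w(gx)-w(x)=\sum_{i=1}^n b_{f_i}(x_i), \]
where $f_i\in E$ and each $b_{f_i}$ vanishes on $S$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the group of all $f\in E$ for which $b_f$ vanishes on $S$. The polarization of $b_f$ is $b(x,(f+f^*)y)$. Hence $f^*=-f$ for $f\in\Lambda$, and $\theta+\theta^*=1$. Together with $b_{f^*}=b_f$ and \eqref{eq:quad}, this shows that $\Lambda$ is a form parameter. The sesquilinear form $s(\xi,\zeta)=\sum_i\xi_i^*\theta\zeta_i$ has the unimodular hermitian form $\langle\xi,\zeta\rangle$, and $w\circ\xi=b_{s(\xi,\xi)}$.

Consider the submodule $X=\Hom(S,\soc D)$ of $E^n$. The map $\xi\mapsto\psi\xi$ from $X$ to $E^n$ is injective and $E$-linear. Since $\psi$ preserves $w$, and therefore $b$, on $\soc D$, this map preserves $\langle\xi,\zeta\rangle$ and $s(\xi,\xi)+\Lambda$. By Theorem~\ref{thm:witt} it extends to an invertible matrix $g$ over $E$ that preserves both. As an automorphism of $W^n$, the matrix $g$ agrees with $\psi$ on $\soc D$, which is the sum of the modules $\xi S$ for $\xi\in X$. By Lemma~\ref{lem:semisimple} it agrees with $\psi$ on $D$.

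The columns $g_1,\dots,g_n$ of $g$ satisfy $\langle g_i,g_j\rangle=0$ for $i\ne j$, and $f_i=s(g_i,g_i)-\theta$ lies in $\Lambda$. Therefore $w(gx)=\sum_iw(g_ix_i)=w(x)+\sum_ib_{f_i}(x_i)$.
\end{proof}

\subsection*{Sufficiency}

Assume (a), (b) and (c), and put $Q=Q_1\perp\dots\perp Q_t$. Suppose that $g$ is an automorphism of $Q^n$ with $w\circ g-w=w\circ h$ for a linear map $h\colon Q^n\to L$. Then
\[ (x,y,z)\mapsto\big(gx,\;y,\;z-(hx,0,\dots,0)\big) \]
is an isometry of $A^n=Q^n\perp W^n\perp L^n$, which we call a \emph{lift} of $g$. In the same way, an automorphism $g$ of $W^n$ has a lift if $w\circ g-w$ factors through $L$.

Let $\varphi\colon C\to A^n$ be an isometry of a code. Write $(\alpha,\beta,\gamma)$ for the components in $Q^n$, $W^n$, $L^n$ of the inclusion of $C$, and $(\alpha',\beta',\gamma')$ for those of $\varphi$. We are free to compose $\varphi$ with isometries of $A^n$, and we adjust one component at a time.

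Since $\wb$ vanishes on $W$ and $L$, we have $\wb\circ\alpha=\wb\circ\alpha'$. By Proposition~\ref{prop:suff}, $\alpha'=g\alpha$ for a $\wb$-isometry $g$ of $Q^n$ that permutes the copies of the $Q_i$. By (c) it has a lift. Composing $\varphi$ with the inverse of the lift, we may assume that $\alpha'=\alpha$. Then
\begin{equation}\label{eq:h}
w\circ\beta'-w\circ\beta=w\circ h,\qquad\text{where }h=\sum_{i=1}^n(\gamma_i-\gamma'_i)\colon C\to L.
\end{equation}

The kernels of $\beta$ and $\beta'$ embed in $(Q\oplus L)^n$. By (b) they have no nonzero linear map to $W^n$, so they are equal. Thus $\beta'=\psi\beta$ for an injective linear map $\psi$ on $D=\beta C$. By \eqref{eq:h}, $h$ maps $\ker\beta$ into $L_0$, so it induces a linear map $D\to L/L_0$. This map vanishes on $\soc D$, again by (b). Now \eqref{eq:h} shows that $\psi$ preserves $w$ on $\soc D$. By Lemma~\ref{lem:witt} and (c), $\psi$ extends to an automorphism of $W^n$ that has a lift. We may therefore assume that $\beta'=\beta$ as well.

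At this point $w\circ h=0$. Hence $\varphi-1$ maps $C$ into
\[ K=\Big\{z\in L^n:\sum_iz_i\in L_0\Big\}\cong L^{n-1}\oplus L_0. \]
The module $K$ is injective, and $w$ is constant on its cosets in $A^n$. The map $\varphi$ embeds $C\cap K$ in $K$, and by (I2) this embedding extends to an automorphism $u$ of $K$. The maps $\varphi-1$ on $C$ and $u-1$ on $K$ agree on $C\cap K$. They define a linear map $C+K\to K$, which extends to $d\colon A^n\to K$. The map $1+d$ is bijective on $K$ and induces the identity on $A^n/K$. It is therefore an isometry of $A^n$, and it extends $\varphi$.

\subsection*{Splitting off the Radical}

For the rest of the proof assume that $w$ has the Isometry Extension Property. Put $N=\Rad(\wb)$ and $L=\Rad(w)$, so that $L\le N$. Every isometry of $A^n$ preserves $b$, $N^n$ and $L^n$.

Let $m\ge1$ annihilate the torsion subgroup of the group generated by the values of $w$. Then $w(a^{(m)})=0$ for $a\in N$. Consequently there is an isometry $g_0$ of $A^{2m}$ with
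\begin{equation}\label{eq:half}
g_0\big(a^{(2m)}\big)=\big(a^{(m)},0^{(m)}\big)\qquad\text{for all }a\in N.
\end{equation}
Likewise, for each submodule $B\le A$ and each linear map $f\colon B\to N$, there is an isometry $g$ of $A^{m+1}$ with
\begin{equation}\label{eq:graph}
g\big(x,0^{(m)}\big)=\big(x,(fx)^{(m)}\big)\qquad\text{for all }x\in B.
\end{equation}

\begin{lemma}\label{lem:biadd}
The polarization $b$ is bi-additive on $N\times A$.
\end{lemma}

\begin{proof}
For $x\in A^n$ let $H(x)$ be the set of all $y\in A^n$ such that $b(x,y+z)=b(x,y)+b(x,z)$ for every $z\in A^n$. This set contains $0$, and its size is unchanged when an isometry of $A^n$ is applied to $x$. Testing with vectors $z$ supported in one coordinate shows that $H(x)=\prod_iH(x_i)$, and clearly $H(0)=A$ in length one. For $a\in N$, equation \eqref{eq:half} now gives
\[ \size{H(a)}^{2m}=\size{H(a)}^m\size A^m. \]
Hence $H(a)=A$, which means that $b(a,\cdot)$ is additive. Additivity in the first argument follows from \eqref{eq:cocycle}.
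\end{proof}

The next step compares two growth rates. There are only $2^{O(n\log n)}$ isometries modulo $N^n$, whereas the number of isometries inside $N^n$ that must extend grows exponentially in $n^2$.

\begin{lemma}\label{lem:split}
The module $N$ is injective, and $A=Q\perp N$ for some submodule $Q$.
\end{lemma}

\begin{proof}
Let $t$ be the number of orthogonally indecomposable summands of $A/N$ for $\wb$. By Lemma~\ref{lem:unique}, the module $(A/N)^n$ has at most $(tn)!\,(\size A!)^{tn}$ isometries for $\wb$. Choose $k$ so large that, for $n=mk$, this number is less than $2^{k(k-1)/2}$.

Let $\delta\colon N^k\to A^n$ be the map $x\mapsto x^{(m)}$. The weight vanishes on its image. So for each upper unitriangular $k\times k$ integer matrix $X$ with entries $0$ and $1$, there is an isometry $g_X$ of $A^n$ with $g_X\delta=\delta X$. By the choice of $k$, there are $X\ne X'$ such that $g_X$ and $g_{X'}$ induce the same map on $(A/N)^n$. Put $g=g_{X'}^{-1}g_X$. Both $d=g-1$ and $d'=g^{-1}-1$ map $A^n$ into $N^n$, and
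\[ d\delta=\delta Y,\qquad\text{where }Y=(X')^{-1}(X-X'). \]
The entries of the integer matrix $Y$ have greatest common divisor $1$, because $X'Y$ has an entry $\pm1$. Multiplication by any entry of $Y$ on $N$ is the restriction of a sum of entries of $d$. Hence there are integers $c_{ij}$ such that $\rho=\sum c_{ij}d_{ij}\colon A\to N$ is the identity on $N$.

For $a\in N^n$ and $y\in A^n$ we have $b(ga,y)=b(a,g^{-1}y)$. By Lemma~\ref{lem:biadd} this gives $b(da,y)=b(a,d'y)$. In terms of entries, $b(d_{ij}a,y)=b(a,d'_{ji}y)$ for $a\in N$ and $y\in A$. The linear map $\rho'=\sum c_{ij}d'_{ji}\colon A\to N$ therefore satisfies
\[ b(a,y)=b(\rho a,y)=b(a,\rho'y), \]
so the image of $1-\rho'$ is orthogonal to $N$. The map $(1-\rho')(1-\rho)$ vanishes on $N$ and induces the identity on $A/N$. Its image $Q$ is thus a complement of $N$ that is orthogonal to $N$.

Finally, if $f$ and $g$ are as in \eqref{eq:graph}, then $\rho g_{21}\colon A\to N$ extends $f$. By (I1), $N$ is injective.
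\end{proof}

It follows that $L$ is also the radical of $w|_N$, and that $(Q\oplus L)^n$ is the largest submodule of $A^n$ orthogonal to $N^n$. In particular,
\begin{equation}\label{eq:stable}
g\big((Q\oplus L)^n\big)=(Q\oplus L)^n\qquad\text{for every isometry $g$ of }A^n.
\end{equation}

\subsection*{The Summands of MacWilliams Type}

The weight $\wb$ has zero radical on $Q$. Let $Q_1,\dots,Q_t$ be the orthogonally indecomposable summands of $Q$ for $\wb$.

An isometry $g$ of $A^n$ induces an automorphism $g_Q$ of $Q^n\cong A^n/N^n$. By \eqref{eq:stable} we have $gx-g_Qx\in L^n$ for $x\in Q^n$, so $w\circ g_Q-w$ factors through $L$. In particular $g_Q$ preserves both $b$ and $\wb$. By Lemma~\ref{lem:unique} it permutes the copies of the $Q_i$.

Let $\varphi\colon C\to Q^n$ be a $\wb$-isometry of a code $C\le Q^n$. By the choice of $m$, the map $x^{(m)}\mapsto(\varphi x)^{(m)}$ preserves $w$. Hence there is an isometry $g$ of $A^{mn}$ with
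\begin{equation}\label{eq:rep}
g_Q\big(x^{(m)}\big)=(\varphi x)^{(m)}\qquad\text{for all }x\in C.
\end{equation}
Proposition~\ref{prop:nec}, applied to $\wb$, now shows that $Q_1,\dots,Q_t$ is of MacWilliams type for $\wb$.

We apply \eqref{eq:rep} twice more, with $C=Q^2$ and with $\varphi$ monomial. Let $T$ be one of the $2t$ summands of $Q^2$. Since $g_Q$ permutes summands, \eqref{eq:rep} for $x\in T$ shows that $g_Q$ maps each of the $m$ copies of $T$ onto a copy of $\varphi T$, and does so by means of $\varphi$.

First let $\varphi$ interchange the two copies of $Q_i$ in $Q^2$ and fix the other summands. Place $x\in Q_i$ and $y\in\bigoplus_{j\ne i}Q_j$ in the first coordinate of $Q^{2m}=(Q^2)^m$. Then $g_Qx$ is supported in the even-numbered coordinates and $g_Qy$ in the odd-numbered ones. Thus $b(x,y)=b(g_Qx,g_Qy)=0$. So the sum of the $Q_i$ is orthogonal for $w$ as well as for $\wb$.

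Next let $u\colon Q_i\to Q_j$ be a bijective $\wb$-isometry. Let $\varphi$ interchange $Q_i$ in the first coordinate with $Q_j$ in the second, using $u$ and $u^{-1}$. The restriction of $w\circ g_Q-w$ to the copy of $Q_i$ in the first coordinate is $w\circ u-w$. This function therefore factors through $L$, which is the first half of (c).

\subsection*{The Summand of Baer Type}

Every $f\in\End(N)$ has an adjoint with respect to $b$. Indeed, take $B=N$ in \eqref{eq:graph}. Then $f$ is the restriction of $g_{21}$, and the identity $b(gx,y)=b(x,g^{-1}y)$ shows that the restriction of $(g^{-1})_{12}$ to $N$ is an adjoint $f^*$. Put
\[ Z=\{f\in\End(N):b(N,fN)=0\}=\{f\in\End(N):fN\le L\}. \]
The existence of adjoints makes $Z$ a two-sided ideal. Adjoints are unique modulo $Z$, and they define an involution of $\End(N)/Z$. Let $J$ be the Jacobson radical of $\End(N)$, which by (I3) consists of the maps vanishing on $\soc N$. Then $(J+Z)/Z$ is the Jacobson radical of $\End(N)/Z$. It is nilpotent and stable under the involution.

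\begin{lemma}\label{lem:JZ}
If $f\in\End(N)$ and $b(x,fy)=0$ for all $x,y\in\soc N$, then $f\in J+Z$.
\end{lemma}

\begin{proof}
Define injective linear maps $\alpha,\beta\colon N^2\to N^{4m-1}$ by
\begin{equation}\label{eq:ab}
\begin{aligned}
\alpha(x,y)&=\big(x^{(m)},y^{(m)},0^{(2m-1)}\big),\\
\beta(x,y)&=\big(x^{(m)},y^{(m)},x+fy,\,x^{(m-1)},(fy)^{(m-1)}\big).
\end{aligned}
\end{equation}
Then $w(\alpha(x,y))=0$ and $w(\beta(x,y))=b(x,fy)$. By hypothesis these weights agree on $(\soc N)^2$, so $g\alpha$ and $\beta$ agree there for some isometry $g$ of $A^{4m-1}$. Write the $i$th components of $\beta(x,y)$ and of $g\alpha(x,y)$ as $u_ix+v_iy$ and $u_i'x+v_i'y$, with coefficients in $\End(N)$. Then $u_i\equiv u_i'$ and $v_i\equiv v_i'$ modulo $J$.

From the weights we obtain
\[ b\big(\beta(x,0),\beta(0,y)\big)=b(x,fy),\qquad b\big(g\alpha(x,0),g\alpha(0,y)\big)=0 \]
for all $x,y\in N$. Hence $\sum u_i^*v_i\equiv f$ and $\sum (u_i')^*v_i'\equiv0$ modulo $Z$. The two sums are congruent modulo $J+Z$, which proves the lemma.
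\end{proof}

Let $P$ be an injective hull of $L$ inside $N$, write $N=P\oplus W'$, and let $e$ be the projection onto $P$. Since $e(\soc N)=\soc P\le L$, Lemma~\ref{lem:JZ} gives $e\in J+Z$. The image of $e$ modulo $Z$ is both idempotent and nilpotent, so $e\in Z$. Thus $P=L$. We conclude that $N=W'\perp L$ and that both summands are injective.

The map $(x,0)\mapsto(x,-x)$ for $x\in L_0$ is an isometry. Let $g$ be an isometry of $A^2$ that extends it, and let $u$ be the restriction of $1-g_{11}-g_{21}$ to $L$. Since $w$ is additive on $L$, we have $w(ux)=w(x,0)-w(g(x,0))=0$ for all $x\in L$. Hence $uL\le L_0$. As $u$ is the identity on $L_0$, this submodule is a direct summand. So $L$ is of Baer type.

\subsection*{The Summand of Witt Type}

Let $T$ be the radical of the restriction of $w$ to $\soc W'$. By (I3) there is an $f\in\End(N)$ that projects $\soc N$ onto $T$. Lemma~\ref{lem:JZ} applies to $f$, and so $T=f(\soc N)\le L$. Hence $T=0$. Together with Lemma~\ref{lem:biadd}, this shows that $W'$ satisfies (W1). It also satisfies (W2): extend an endomorphism of $W'$ by zero on $L$, take an adjoint in $\End(N)$, and project back to $W'$. We may therefore use Lemma~\ref{lem:semisimple} and the formulas \eqref{eq:herm} and \eqref{eq:quad}, with $E=\End(W')$.

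An isometry $g$ of $A^n$ induces an automorphism $g_W$ of $(W')^n\cong N^n/L^n$, and $w\circ g_W-w$ factors through $L$. In particular $g_W$ preserves $b$, so its action on $E^n$ preserves $\langle\xi,\zeta\rangle$.

We turn to (W3). Let $\Phi$ be the group of functions on $W'$ of the form $b_f+w\circ h$, with $f\in E$ and $h\colon W'\to L$ linear. By \eqref{eq:quad}, the set $K=\{f\in E:w\circ f\in\Phi\}$ is a right ideal, and
\[ H:=\{\xi\in E^{2m}:w\circ\xi\in\Phi\}=\Big\{\xi\in E^{2m}:\sum_i\xi_i\in K\Big\}. \]
By the first description, $H$ is stable under $g_W$ for every isometry $g$ of $A^{2m}$. The same then holds for $H^\perp=\{\zeta:\langle H,\zeta\rangle=0\}$. By the second description, $H$ contains all vectors with sum zero, so the components of a vector in $H^\perp$ are all equal.

Suppose that $K\ne E$. Since $E$ is semisimple, $K=eE$ for an idempotent $e\ne1$. The element $e'=1-e^*$ is nonzero and satisfies $K^*e'=0$, so $(e')^{(2m)}\in H^\perp$. But by \eqref{eq:half}, the isometry $g_0$ sends this vector to $((e')^{(m)},0^{(m)})$, which is not in $H^\perp$. This contradiction shows that $1\in K$.

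Thus $w=b_\theta+w\circ h$ on $W'$ for some $\theta\in E$ and some linear map $h\colon W'\to L$. Put
\[ W=\{x-hx:x\in W'\}. \]
Then $N=W\perp L$. The isomorphism $x\mapsto x-hx$ preserves $b$, and $w(x-hx)=b_\theta(x)$. Hence $W$ is of Witt type, and (a) is proved. From now on $g_W$ is formed with the complement $W$ in place of $W'$.

Let $f\in\End(W)$ be such that $b_f$ vanishes on $\soc W$. Putting $y=x\in W$ in \eqref{eq:ab} gives injective linear maps $\alpha,\beta\colon W\to W^{4m-1}$ with $w\circ\alpha=0$ and $w\circ\beta=b_f$. So there is an isometry $g$ of $A^{4m-1}$ with $g\alpha=\beta$ on $\soc W$. By Lemma~\ref{lem:semisimple}, $g_W\alpha=\beta$ on all of $W$. Therefore $b_f=(w\circ g_W-w)\circ\alpha$ factors through $L$. This is the second half of (c).

Finally, if (b) failed, there would be a nonzero linear map $f\colon B\to W$ on a submodule $B\le Q\oplus L$. The isometry in \eqref{eq:graph} would then contradict \eqref{eq:stable}. The decomposition that we have constructed also has the form described in the last sentence of Theorem~\ref{thm:main}, and the proof is complete.\qed

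\medskip

The argument for necessity uses codes of large length, and it relies on the weight being a sum over the coordinates. It does not determine the least length at which a given weight first admits an isometry that does not extend. We leave that question open.

\begin{thebibliography}{99}

\bibitem{af} F.~W. Anderson and K.~R. Fuller, \emph{Rings and categories of modules}, 2nd ed., Graduate Texts in Mathematics, vol.~13, Springer, New York, 1992.

\bibitem{barra} A.~Barra and H.~Gluesing-Luerssen, \emph{MacWilliams extension theorems and the local-global property for codes over Frobenius rings}, J. Pure Appl. Algebra \textbf{219} (2015), 703--728.

\bibitem{dinh} H.~Q. Dinh and S.~R. L\'opez-Permouth, \emph{On the equivalence of codes over finite rings}, Appl. Algebra Engrg. Comm. Comput. \textbf{15} (2004), 37--50.

\bibitem{dyshko17} S.~Dyshko, \emph{When the extension property does not hold}, J. Algebra Appl. \textbf{16} (2017); arXiv:1512.05486.

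\bibitem{dyshko19} S.~Dyshko, \emph{The extension theorem for Lee and Euclidean weight codes over integer residue rings}, Des. Codes Cryptogr. \textbf{87} (2019), 1253--1269.

\bibitem{dlw} S.~Dyshko, P.~Langevin, and J.~A. Wood, \emph{Deux analogues au d\'eterminant de Maillet}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016), 649--652.

\bibitem{dw} S.~Dyshko and J.~A. Wood, \emph{MacWilliams extension property for arbitrary weights on linear codes over module alphabets}, Des. Codes Cryptogr. \textbf{90} (2022), 2683--2701.

\bibitem{emw} N.~ElGarem, N.~Megahed, and J.~A. Wood, \emph{The extension theorem with respect to symmetrized weight compositions}, Coding theory and applications, CIM Ser. Math. Sci., vol.~3, Springer, Cham, 2015, pp.~177--183.

\bibitem{first} U.~A. First, \emph{Witt's extension theorem for quadratic spaces over semiperfect rings}, J. Pure Appl. Algebra \textbf{219} (2015), 5673--5696; arXiv:1408.0522.

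\bibitem{gghwz} O.~W. Gnilke, M.~Greferath, T.~Honold, J.~A. Wood, and J.~Zumbr\"agel, \emph{The extension theorem for bi-invariant weights over Frobenius rings and Frobenius bimodules}, Rings, modules and codes, Contemp. Math., vol.~727, Amer. Math. Soc., 2019; arXiv:1711.09939.

\bibitem{goldberg} D.~Y. Goldberg, \emph{A generalized weight for linear codes and a Witt--MacWilliams theorem}, J. Combin. Theory Ser. A \textbf{29} (1980), 363--367.

\bibitem{ghmwz} M.~Greferath, T.~Honold, C.~Mc~Fadden, J.~A. Wood, and J.~Zumbr\"agel, \emph{MacWilliams' extension theorem for bi-invariant weights over finite principal ideal rings}, J. Combin. Theory Ser. A \textbf{125} (2014), 177--193.

\bibitem{gnw} M.~Greferath, A.~Nechaev, and R.~Wisbauer, \emph{Finite quasi-Frobenius modules and linear codes}, J. Algebra Appl. \textbf{3} (2004), 247--272.

\bibitem{gs} M.~Greferath and S.~E. Schmidt, \emph{Finite-ring combinatorics and MacWilliams' equivalence theorem}, J. Combin. Theory Ser. A \textbf{92} (2000), 17--28.

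\bibitem{lw} P.~Langevin and J.~A. Wood, \emph{The extension theorem for the Lee and Euclidean weights over $\Z/p^k\Z$}, J. Pure Appl. Algebra \textbf{223} (2019), 922--930.

\bibitem{macw} F.~J. MacWilliams, \emph{Combinatorial problems of elementary abelian groups}, Ph.D. thesis, Radcliffe College, Cambridge, Mass., 1962.

\bibitem{witt} E.~Witt, \emph{Theorie der quadratischen Formen in beliebigen K\"orpern}, J. Reine Angew. Math. \textbf{176} (1937), 31--44.

\bibitem{wood93} J.~A. Wood, \emph{Witt's extension theorem for mod four valued quadratic forms}, Trans. Amer. Math. Soc. \textbf{336} (1993), 445--461.

\bibitem{wood99} J.~A. Wood, \emph{Duality for modules over finite rings and applications to coding theory}, Amer. J. Math. \textbf{121} (1999), 555--575.

\bibitem{wood99a} J.~A. Wood, \emph{Weight functions and the extension theorem for linear codes over finite rings}, Finite fields: theory, applications, and algorithms, Contemp. Math., vol.~225, Amer. Math. Soc., 1999, pp.~231--243.

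\bibitem{wood08} J.~A. Wood, \emph{Code equivalence characterizes finite Frobenius rings}, Proc. Amer. Math. Soc. \textbf{136} (2008), 699--706.

\bibitem{wood09} J.~A. Wood, \emph{Foundations of linear codes defined over finite modules: the extension theorem and the MacWilliams identities}, Codes over rings, Ser. Coding Theory Cryptol., vol.~6, World Scientific, 2009, pp.~124--190.

\end{thebibliography}

\end{document}
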